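\documentclass{article}
\title{An Elementary Computation of the Slope \\
of the Hypergeometric System of a Monomial Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newenvironment{proof}{\par\noindent Proof:\ }{\hfill\rule{1ex}{1ex}\par\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{{\bf C}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cO}{{\cal O}}
\newcommand{\gr}{{\rm gr}}
\newcommand{\inn}{{\rm in}}

\begin{document}
\maketitle

\section{Introduction}

Let $A=(a_1,\ldots,a_n)$ be a row of integers with $n\geq 2$ and
$0<a_1<\cdots<a_n$, and let $\beta\in\CC$. For $\gamma\in{\bf N}^n$ put
$A\gamma=\sum a_i\gamma_i$. The binomials
$$\partial^\gamma-\partial^\delta,\qquad A\gamma=A\delta,$$
generate the {\it toric ideal} $I_A\subset\CC[\partial_1,\ldots,\partial_n]$
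of the monomial curve $t\mapsto(t^{a_1},\ldots,t^{a_n})$.
Put $E=\sum a_ix_i\partial_i$. In the Weyl algebra $A_n$, the toric ideal
and the operator $E-\beta$ generate a left ideal $H_A(\beta)$, and
$\cH_A(\beta)=A_n/H_A(\beta)$ is the hypergeometric system of Gel'fand,
Kapranov and Zelevinsky \cite{GKZ} attached to this curve.

Castro-Jim\'enez and Takayama \cite[Theorems 4.4 and 4.7]{CT} proved, for
$a_1=1$ and every $\beta$, that $\cH_A(\beta)$ has exactly one slope along
$x_n=0$ at the origin, namely
$$a_{n-1}/(a_{n-1}-a_n).$$
They reduce to three variables by means of Oaku's restriction algorithm
\cite{O} and a deep theorem of Laurent and Mebkhout \cite{LM2} on the
slopes of a restriction. In three variables they use a Gr\"obner basis and
the constancy of the micro-characteristic variety between slopes.

Hartillo \cite{H} extended the result to singular monomial curves and found
their $L$-characteristic varieties. Schulze and Walther \cite{SW} solved
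the problem for pointed matrices of any rank. They study the graded toric
ring, obtain some components of the $L$-characteristic variety from a
regular sequence on its Cohen--Macaulay locus, and obtain the others from
the Euler--Koszul complex and Serre's intersection theorem. Recent work on
slopes, such as \cite{Hs}, starts from their description. Another route
goes through Gevrey solutions \cite{FC}, \cite{F} and the comparison
theorem of \cite{LM1}.

The purpose of this note is to deduce the theorem of \cite{CT} directly
from the definition of a slope, for every $\beta$ and without the
hypothesis $a_1=1$. There are two steps.
(1) Substituting $t^{a_i}$ for $\partial_i$, we show that the symbol of
every operator of the system, evaluated on a suitable monomial curve, is a
multiple of an explicit polynomial $e$ with one or two terms.
(2) We check that a slope occurs exactly when $e$ has two terms.
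Both steps only compare weights of monomials, and neither uses a theorem
on $\cD$-modules, Gr\"obner bases or toric rings.

The ingredients are classical. The substitution and the operator $T$ of
Section \ref{section:curve} come from the exponential integrals that solve
the system; see Adolphson \cite{A}, and \cite{Fu} for a recent account.
Weighting $t$ so that $T$ becomes a multiplication in top degree is the
idea of the Newton filtration of Kouchnirenko \cite{K} and of Adolphson and
Sperber \cite{AS}. Our set $J$ is the nonempty face of the
$(A,L)$-umbrella of \cite{SW}, and the symbols (\ref{eq:symbols}) are those
used in \cite{CT} for three variables. Our contribution is the direct
argument of Proposition \ref{prop:divisible}, which replaces the general
theory in the proofs mentioned above.

\section{Symbols and slopes}
\label{section:slopes}

This section only fixes definitions, following \cite{L} and \cite{ACG}.
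Slopes can be defined with holomorphic or with polynomial coefficients, and
we treat the two cases together. Let $\cO$ be $\CC\{x_1,\ldots,x_n\}$ or
$\CC[x_1,\ldots,x_n]$, and let $D$ be the ring of differential operators
with coefficients in $\cO$. Operators are always written with their
coefficients on the left.

Fix a hyperplane $x_k=0$ and real numbers $p>0$, $q\geq0$. Let $F$ be the
order filtration and $V$ the Malgrange--Kashiwara filtration along $x_k=0$.
The filtration $L=pF+qV$ gives weight $u_i$ to $x_i$ and weight $v_i$ to
$\partial_i$, where
$$(u_i,v_i)=(0,p)\quad(i\neq k),\qquad (u_k,v_k)=(-q,\,p+q).$$
In particular $u_i+v_i=p$ for all $i$. The {\it $L$-order} of a nonzero
operator $P=\sum c_{\alpha\gamma}x^\alpha\partial^\gamma$ is the largest
weight $m$ of its monomials, and its {\it $L$-symbol} is
$$\sigma^L(P)=\sum_{u\cdot\alpha+v\cdot\gamma=m}
c_{\alpha\gamma}x^\alpha\xi^\gamma\ \in\ \gr^L(D)=B[\xi_1,\ldots,\xi_n].$$
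Here $B$ is the ring of elements of $\cO$ that are polynomial in $x_k$ if
$q>0$, and $B=\cO$ if $q=0$. In all cases $B$ and the rings $B/x_iB$ are
integral domains.

For a left ideal $I\subset D$, the symbols of the nonzero elements of $I$
generate an ideal $\sigma^L(I)$ of $B[\xi]$. It is the annihilator of
$\gr^L(D/I)$, and it defines the {\it $L$-characteristic variety} of $D/I$.
For $q>0$ the ring $B[\xi]$ has an $F$-grading, by the degree in $\xi$, and
a $V$-grading, by the degree in $\xi_k$ minus the degree in $x_k$.

\begin{definition} \rm
Let $p,q>0$. The number $-p/q$ is a (geometric) {\it slope} of $D/I$ along
$x_k=0$ at the origin if $\sqrt{\sigma^L(I)}$ is not bihomogeneous for these
two gradings.
\end{definition}

\noindent
Since this radical is $L$-homogeneous, it is homogeneous either for both
gradings or for neither. From now on $H=DI_A+D(E-\beta)$, and the slopes of
$\cH_A(\beta)$ are those of $D/H$.

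\section{Evaluating symbols on a monomial curve}
\label{section:curve}

Let $t$ be a new variable, and put
$$\mu=\min_i\frac{v_i}{a_i},\qquad J=\{\,i\ |\ v_i=\mu a_i\,\},\qquad
e=\sum_{i\in J}a_ix_it^{a_i}.$$
Define a homomorphism of $B$-algebras $\varphi:B[\xi]\rightarrow B[t]$ by
$$\varphi(\xi_i)=t^{a_i}\quad(i\in J),\qquad
\varphi(\xi_i)=0\quad(i\notin J).$$

\begin{proposition} \label{prop:divisible}
For every $f\in\sigma^L(H)$, the polynomial $e$ divides $\varphi(f)$ in
$B[t]$.
\end{proposition}

\begin{proof}
As $\varphi$ is a ring homomorphism, we may assume that $f=\sigma^L(P)$
with $0\neq P\in H$. On $\cO[t]$ give weight $u_i$ to $x_i$ and weight
$\mu$ to $t$. The weights of the terms of a nonzero $g\in\cO[t]$ lie in
finitely many progressions $l\mu-q{\bf N}$, so there is a largest one. Let
$\inn(g)\in B[t]$ be the sum of the terms of that weight, and put
$\inn(0)=0$. Consider the $\cO$-linear map
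$$\Phi:D\rightarrow\cO[t],\qquad
\sum c_\gamma(x)\,\partial^\gamma\mapsto\sum c_\gamma(x)\,t^{A\gamma},$$
and the following operator on $\cO[t]$:
$$T=t\frac{\partial}{\partial t}-\beta+\sum_{i=1}^na_ix_it^{a_i}.$$
We make three claims.
\begin{enumerate}
\item {\it $\Phi(P)=Tg$ for some $g\in\cO[t]$.}

The map $\Phi$ vanishes on $DI_A$, by the definition of $I_A$. Leibniz's
rule gives
$$c(x)\,\partial^\gamma(E-\beta)=(A\gamma-\beta)\,c(x)\,\partial^\gamma
+\sum_{i=1}^n a_ix_i\,c(x)\,\partial_i\partial^\gamma ,$$
so $\Phi(Q(E-\beta))=T\Phi(Q)$ for all $Q\in D$. Write
$P\equiv Q(E-\beta)$ modulo $DI_A$ and take $g=\Phi(Q)$.

\item {\it $\inn(Tg)=e\cdot\inn(g)$.}

The weight of $x_it^{a_i}$ is $u_i+\mu a_i\leq u_i+v_i=p$, with equality
exactly for $i\in J$. The operator $t\,\partial/\partial t-\beta$
multiplies each monomial by a constant. Thus multiplication by $e$ raises
weights by $p>0$, and the other terms of $T$ raise them by less. If
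$g\neq0$, then $e\cdot\inn(g)\neq0$ because $B[t]$ is a domain, and the
claim follows. It is trivial if $g=0$.

\item {\it $\varphi(\sigma^L(P))$ is either $0$ or $\inn(\Phi(P))$.}

Passing from $x^\alpha\partial^\gamma$ to $x^\alpha t^{A\gamma}$ lowers the
weight by $\sum\gamma_i(v_i-\mu a_i)\geq0$. This number is zero exactly
when $\gamma_i=0$ for all $i\notin J$. Hence, if $m$ is the $L$-order of
$P$, all terms of $\Phi(P)$ have weight at most $m$, and those of weight
$m$ add up to $\varphi(\sigma^L(P))$.
\end{enumerate}
Together the claims show that $\varphi(f)$ is $0$ or $e\cdot\inn(g)$.
\end{proof}

\section{The slope of $\cH_{(a_1,\ldots,a_n)}(\beta)$}

Let $j\in J$ and $i\neq j$. The two monomials of
$\partial_i^{a_j}-\partial_j^{a_i}\in I_A$ have weights
$a_jv_i\geq\mu a_ia_j=a_iv_j$, with equality exactly for $i\in J$. Each
$x_i\partial_i$ has weight $p>0$. Therefore $\sigma^L(H)$ contains
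\begin{equation} \label{eq:symbols}
\xi_i^{a_j}\quad(i\notin J),\qquad
\xi_i^{a_j}-\xi_j^{a_i}\quad(i\in J),\qquad
\sum_{l=1}^na_lx_l\xi_l .
\end{equation}

\begin{proposition} \label{prop:radical}
If $J=\{j\}$, then
$$\sqrt{\sigma^L(H)}=\langle\,x_j\xi_j,\ \xi_i\ (i\neq j)\,\rangle .$$
If $J$ has more than one element, then $\sqrt{\sigma^L(H)}$ is not
$F$-homogeneous.
\end{proposition}

\begin{proof}
Suppose that $J=\{j\}$, and let $N$ be the ideal on the right. By
(\ref{eq:symbols}), $N\subset\sqrt{\sigma^L(H)}$. Conversely, let
$f\in\sigma^L(H)$, and write $f\equiv\sum_l b_l\xi_j^l$ modulo the $\xi_i$
with $i\neq j$, where $b_l\in B$. By Proposition \ref{prop:divisible},
$x_jt^{a_j}$ divides $\sum_l b_lt^{a_jl}$. So $b_0=0$ and $x_j$ divides
every $b_l$, which gives $f\in N$. Finally, $N$ is radical, being the
intersection of the prime ideals $\langle\xi_1,\ldots,\xi_n\rangle$ and
$\langle x_j,\ \xi_i\ (i\neq j)\rangle$.

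Suppose now that $J$ contains two indices $i\neq j$. The two terms of
$\xi_i^{a_j}-\xi_j^{a_i}\in\sigma^L(H)$ have different $F$-degrees. If the
radical were $F$-homogeneous, a power of $\xi_j$ would lie in
$\sigma^L(H)$. By Proposition \ref{prop:divisible}, $e$ would divide a
power of $t$. This is impossible, since $e$ vanishes at $x=0$.
\end{proof}

\begin{theorem} \label{theorem:main}
Let $n\geq2$, $0<a_1<\cdots<a_n$ and $\beta\in\CC$. At the origin,
$$(\mbox{\rm the slopes of }\cH_A(\beta)\mbox{ \rm along }x_n=0)
=\{\,a_{n-1}/(a_{n-1}-a_n)\,\},$$
and there is no slope along $x_k=0$ for $k<n$.
\end{theorem}

\begin{proof}
An ideal generated by monomials is bihomogeneous. So, by Proposition
\ref{prop:radical}, $-p/q$ is a slope if and only if the minimum of the
numbers $v_i/a_i$ is attained more than once. If $k<n$, it is attained only
at $i=n$. If $k=n$, these numbers are
$$\frac{p}{a_1}>\cdots>\frac{p}{a_{n-1}}\qquad\mbox{and}\qquad
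\frac{p+q}{a_n}.$$
Their minimum is attained twice exactly when $p/a_{n-1}=(p+q)/a_n$, that
is, when $-p/q=a_{n-1}/(a_{n-1}-a_n)$.
\end{proof}

The answer depends only on $a_{n-1}$ and $a_n$. Thus Theorem
\ref{theorem:main} contains both the reduction to three variables
\cite[Theorem 4.4]{CT} and the value of the slope in that case
\cite[Theorem 4.7]{CT}. For $q=0$ we have $J=\{n\}$, and Proposition
\ref{prop:radical} gives the characteristic variety
$\xi_1=\cdots=\xi_{n-1}=x_n\xi_n=0$ of \cite[Theorem 4.1]{CT}.

We close with two examples, in which $D=A_3$ and $k=3$. They play no role
in the proof.

\begin{example} \rm
Let $A=(1,3,7)$. For $L=3F+4V$ the ratios $v_i/a_i$ are $3,1,1$. Hence
$e=3x_2t^3+7x_3t^7$, and $-3/4$ is the slope. For $L=F+4V$ the ratios are
$1,1/3,5/7$, so $\sqrt{\sigma^L(H)}=\langle\xi_1,\ x_2\xi_2,\ \xi_3\rangle$.
Both answers agree with the Gr\"obner basis computations for $\beta=-30$ in
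\cite[Examples 4.5 and 4.6]{CT}.
\end{example}

\begin{example} \rm
It would not be enough to check Proposition \ref{prop:divisible} on $I_A$
and $E-\beta$, because their symbols need not generate $\sigma^L(H)$. Let
$A=(1,3,4)$ and $L=3F+V$. Reducing $\partial_1^2(E-\beta)$ modulo $DI_A$,
we find that $H$ contains
$$x_1\partial_2+3x_2\partial_1\partial_3+4x_3\partial_2^2
+(2-\beta)\partial_1^2,$$
whose symbol is $3x_2\xi_1\xi_3$. Suppose that this symbol is congruent to
$h\,\sigma^L(E)$ modulo $\sigma^L(DI_A)$. Using the degree in $x$ and the
grading $\deg\xi_i=a_i=-\deg x_i$, we may take $h\in\CC\,\xi_1^2$. But
$\xi_1^2\sigma^L(E)$ lies in $\sigma^L(DI_A)$, which contains $\xi_1^3$,
$\xi_1\xi_2$ and $\xi_1^2\xi_3$. On the other hand $x_2\xi_1\xi_3$ does not
lie in it, since $\partial_1\partial_3$ has smaller weight than any other
$\partial^\gamma$ with $A\gamma=5$. This is a contradiction. Proposition
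\ref{prop:divisible} controls all such additional symbols without
computing them.
\end{example}

\end{document}
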